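\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

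\begin{document}
\title{Definite Pairs of Symplectic Forms on Tori and Kodaira Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A definite pair on a 4-manifold consists of two closed 2-forms all of whose non-zero linear combinations are symplectic. We prove the analogue for pairs of Donaldson's conjecture on hypersymplectic triples in three cases: when the first Betti number is odd, when the manifold is $\T^4$ and the periods are rational, and when the pair is circle-invariant. In each case a straight line of cohomologous definite pairs leads to a holomorphic symplectic form. The first two cases assume no symmetry. In particular, every definite pair on $\T^4$ deforms to a flat one.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact connected 4-manifold. Two closed 2-forms $\uo=(\omega_1,\omega_2)$ are a \emph{definite pair} if $c_1\omega_1+c_2\omega_2$ is symplectic whenever $(c_1,c_2)\neq0$. These forms orient $X$, and the matrix $(\omega_i\wedge\omega_j)$ is then positive definite. We call a path of definite pairs a \emph{deformation}, and an \emph{isotopy} if the cohomology classes stay fixed. The pair is \emph{holomorphic symplectic} if $(\omega_1+i\omega_2)^2=0$. In that case $X$ is a complex torus, a K3 surface or a primary Kodaira surface.

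Three closed forms with the same property make up a hypersymplectic structure. Donaldson \cite{Don} conjectured that a normalised hypersymplectic structure is isotopic to a hyperk\"ahler triple. Fine, He and Yao \cite{FHY} proved this for triples invariant under an effective circle action, and their isotopy is linear. The full conjecture, with a non-linear isotopy, has since been proved in \cite{OAI1}. It is natural to ask whether two forms are already enough.

\begin{conjecture}\label{conj}
A definite pair on $X$ with $\int\omega_i\wedge\omega_j=2\delta_{ij}$ is isotopic to a holomorphic symplectic pair.
\end{conjecture}

This lies between Donaldson's conjecture and the classification of symplectic 4-manifolds with $c_1=0$. Pairs with $\omega_1\wedge\omega_2=0$ are the symplectic couples of Geiges \cite{Ge}, and explicit non-integrable examples on a Kodaira surface appear in \cite{HT}. The theorem of \cite{OAI1} applies only once a third form has been found, and when $b_1(X)$ is odd no third form exists. Our main result is the following.

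\begin{theorem}\label{main}
Let $\uo$ be a definite pair on $X$ with $\int\omega_i\wedge\omega_j=2\delta_{ij}$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $b_1(X)$ is odd;
\item[(b)] $X$ is diffeomorphic to $\T^4$, and the plane spanned by $[\omega_1],[\omega_2]$ is defined over $\mathbb Q$;
\item[(c)] $\uo$ is invariant under an effective $S^1$-action.
\end{enumerate}
Then there is a linear isotopy from $\uo$ to a holomorphic symplectic pair. In cases \textup{(a)} and \textup{(b)} the isotopy leaves $\omega_1$ unchanged, and $X$ is fibred by tori on which both of the original forms vanish. In case \textup{(b)} the pair extends to a hypersymplectic structure.
\end{theorem}

Case (c) is the theorem of \cite{FHY} with one form removed. Cases (a) and (b) reach the same conclusion with no symmetry at all. If we allow the classes to move, the circle action need not preserve anything.

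\begin{corollary}\label{cor}
If $X$ admits a free smooth $S^1$-action, then every definite pair on $X$ can be deformed to a holomorphic symplectic pair.
\end{corollary}

We do not prove Conjecture~\ref{conj} in full. Apart from case (c), it remains open when $b_1$ is even and $X$ is not known to be $\T^4$. For irrational periods on $\T^4$ we obtain an isotopy only after an arbitrarily small change of the classes.

The work in cases (a) and (b) is to find the fibration, after which the isotopy comes from averaging (Section~\ref{s:fibred}). A triple provides a 2-sphere of symplectic forms, from which \cite{OAI1} extracts tori by Seiberg--Witten wall-crossing, following a proposal of Li \cite{Li2}. A pair provides only a circle. When $b_1$ is odd we have $b^+=2$, and a circle is enough to produce a torus which is Lagrangian for $\omega_1$ and symplectic for $\omega_2$. (For the invariant circle family on the Kodaira--Thurston manifold such tori were counted in \cite{EK}.) On $\T^4$ we first lower $b^+$ by regluing a long cyclic cover with a shear, and then recover a torus by a recurrence argument. This is done in Section~\ref{s:tori}.

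These tori are not yet the fibres. In Section~\ref{s:cut} we use them to sweep out a hypersurface, and cut along it to get a ruled surface. A Harnack inequality on the rulings yields, after an isotopy on a finite cover, a torus on which both forms vanish. The area estimates of Section~\ref{s:fibred} show that one such torus generates a fibration and survives every isotopy. Section~\ref{s:periods} treats arbitrary periods in case (a), by a variant of McDuff's method \cite{Mc2} for turning deformations into isotopies.

\section{Almost Complex Structures Attached to a Pair}

We identify surfaces with their Poincar\'e duals, ignore torsion, and write $P$ for the plane spanned by $[\omega_1],[\omega_2]$. The letters $c,C$ denote positive constants.

There is an almost complex structure $I$ with a $(2,0)$-form $\Omega$ such that $\omega_1=\Re\Omega$ and $\omega_2=x\Re\Omega+y\Im\Omega$ with $y>0$. The $I$-holomorphic surfaces are exactly those on which both forms vanish. We call them \emph{bi-Lagrangian}.

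Let $\zeta$ be any 2-form, not necessarily closed, which tames $I$. Then $\omega_1,\omega_2,\zeta$ span a positive 3-plane. So there is a unique almost complex structure $J$, tamed by $\omega_2$, whose anti-invariant forms are spanned by $\omega_1$ and $\zeta$. We call such a $J$ \emph{adapted}. Every $J$ tamed by $\omega_2$ for which $\omega_1$ is anti-invariant is adapted. The forms $\zeta$ make up a convex set, so adapted structures can be patched together and averaged. A $J$-holomorphic curve is Lagrangian for $\omega_1$ and symplectic for $\omega_2$. Any closed form $\eta$ which tames an adapted $J$ gives a definite pair $(\omega_1,\eta)$.

All these structures have $c_1=0$. So an irreducible curve $\Gamma$ of geometric genus $g$ satisfies the adjunction formula $\Gamma^2=2g-2+2\delta$, where $\delta\geq0$ vanishes only if $\Gamma$ is embedded. By Li \cite{Li} and Bauer \cite{Ba}, a compact symplectic 4-manifold with $c_1=0$ has $b^+\leq3$. Since $c_1^2=0$, Rokhlin's theorem leaves the possibilities
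\begin{equation}\label{betti}
(b_1,b^+,b^-)=(3,2,2),\quad(4,3,3),\quad(0,3,19).
\end{equation}
The same list applies to every finite cover of $X$.

We use one recent result, and a standard trick of Thurston \cite{Th}.

\begin{theorem}[{\cite[Theorem 1.1]{OAI2}}]\label{compatible}
An almost complex structure on a compact 4-manifold which is tamed by a symplectic form is compatible with some symplectic form.
\end{theorem}

\begin{lemma}\label{thurston}
Let $\tau$ be closed with $\tau^2=\tau\wedge\omega_1=0$. Let $\eta_s$, $s\in[0,1]$, be closed forms with $\tau\wedge\eta_s\geq0$, and suppose that $\tau\wedge\eta_s>0$ wherever $(\omega_1,\eta_s)$ is not definite. Then $(\omega_1,\eta_s+\Lambda\tau)$ is definite for all $s$ once $\Lambda$ is large. Wherever $(\omega_1,\eta_s)$ is definite, it stays so for all $\Lambda\geq0$.
\end{lemma}

\begin{proof}
Adding $\Lambda\tau$ increases the determinant of the matrix of wedge products by $2\Lambda\,(\omega_1^2)(\tau\wedge\eta_s)$.
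\end{proof}

\section{Pairs Fibred by Tori}\label{s:fibred}

In \S\S\ref{s:one}--\ref{s:linear} we assume that $X$ is either $\T^4$, or aspherical with $b_1=3$.

\subsection{One torus generates a fibration}\label{s:one}

\begin{definition}
An \emph{essential torus} is an embedded, $\pi_1$-injective, bi-Lagrangian torus. The pair is \emph{fibred} if $X$ is a principal $\T^2$-bundle over $\T^2$ with bi-Lagrangian fibres.
\end{definition}

Fix a Hermitian form $\zeta$ for $I$ and write $M(F)=\int_F\zeta$ for the area of an essential torus $F$. By adjunction, $F^2=0$.

\begin{lemma}\label{limit}
Let $\uo^k\to\uo$, and let $F_k$ be essential tori for $\uo^k$ with bounded area and with classes in a fixed line. Then a subsequence converges to a cover of an essential torus for $\uo$.
\end{lemma}

\begin{proof}
Take a Gromov limit. No essential loop can be pinched, so the limit has a $\pi_1$-injective component of genus one, with image $F$ say. Any other component is a sphere and so is null-homologous. Hence $F^2=0$, and $F$ is an embedded torus by adjunction. If there were non-constant spheres, one of them would meet $F$, with positive intersection number. So there are none.
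\end{proof}

We need a version of McLean's deformation theory \cite{McL}. For a normal field $v$ along $F$ put $a_i=\iota_v\omega_i|_F$. Then $v\mapsto a_1$ is a bundle isomorphism, $a_2=Ka_1$ for an endomorphism $K$, and
\begin{equation}\label{positive}
c|v|^2\,dA\leq a_1\wedge a_2\leq C|v|^2\,dA
\end{equation}
with constants independent of $F$. The linearised equation is $v\mapsto(da_1,da_2)$. The scalar operator $dKd$ is elliptic, with kernel the constants and image the exact 2-forms. So the linearisation maps onto pairs of exact forms, and $v\mapsto[a_1]$ identifies its kernel with $H^1(F)$. A non-zero element of the kernel solves a Cauchy--Riemann equation on a bundle of degree zero, so it has no zeros. Thus a neighbourhood of $F$ is foliated by essential tori. This foliation persists under small deformations of $\uo$ which keep $\int_F\omega_i=0$.

\begin{proposition}\label{degiorgi}
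If there is an essential torus $F_0$, then $\uo$ is fibred, with $F_0$ as a fibre.
\end{proposition}

\begin{proof}
Consider all essential tori whose classes lie in $\R[F_0]$. They are pairwise disjoint, by positivity of intersections, so they foliate an open set $U$. Regard $M$ as a smooth function on $U$, and put $M=\infty$ off $U$. By Lemma~\ref{limit} its sublevel sets are compact.

Let $v$ be an infinitesimal deformation of one of the tori $F$. Then
\[
|dM(v)|=\Big|\int_F\iota_vd\zeta\Big|\leq C\sqrt M\,\|v\|_{L^2}.
\]
In $\int_Fa_1\wedge a_2$ we may replace $a_1$ by its harmonic part. So \eqref{positive} shows that $\|v\|_{L^2}$ is uniformly comparable to the Hodge norm of $[a_1]$. The cup product on $H^1(F)$ is the area form of the Hodge norm. Therefore an $L^2$-orthonormal basis $v_1,v_2$ of deformations satisfies $\int_F|v_1\wedge v_2|\,dA\geq c$. On the other hand
\[
\int_F|\nabla M|\,|v_1\wedge v_2|\,dA=\int_F|dM(v_1)v_2-dM(v_2)v_1|\,dA\leq CM.
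\]
Since $|v_1\wedge v_2|\,dA$ is the fibrewise part of the volume form, we get
\[
\int_{U'}|\nabla\log M|\leq C\vol(U')
\]
for every measurable union of tori $U'\subset U$.

We finish in the manner of De Giorgi. Put $V(s)=\vol\{\log M>s\}$. For large $s<s'$, the coarea formula and the isoperimetric inequality on $X$ give $V(s)-V(s')\geq c\int_s^{s'}V^{3/4}$. So $V$ vanishes at a finite value of $s$. The set $\{\log M>s\}$ is open, hence empty, and $U=X$.

Thus $X$ is a torus bundle over an oriented surface $\Sigma$. If $X=\T^4$ then $\Sigma$ is a torus and the monodromy is trivial, because $\pi_1(X)$ is abelian. If $b_1=3$ then $P^\perp$ is negative definite, so $[F_0]=0$. The Leray spectral sequence gives $3=b_1(\Sigma)+k-1$, where $k\in\{1,2\}$ is the dimension of the invariant part of $H^1(F_0)$. Again $\Sigma$ is a torus and the monodromy is trivial. The action coordinates of $\omega_1$ now generate a free $\T^2$-action whose orbits are the fibres.
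\end{proof}

\subsection{Invariance under isotopy}

\begin{proposition}\label{isotopy}
A pair which is isotopic to a fibred pair is fibred.
\end{proposition}

\begin{proof}
Let $\uo^s$ be an isotopy, with $\partial_s\omega_i=d\mu_i$. A fibration at time $s$ persists for nearby times, so we can follow a fibre for as long as the fibration exists. We may choose its normal velocity $v$ so that $a_1+\mu_1$ is exact and $a_2+\mu_2$ is closed on $F$. Then $\int_F(a_1+\mu_1)\wedge(a_2+\mu_2)=0$, and \eqref{positive} gives $\|v\|_{L^2}\leq C\sqrt M$. Hence
\[
\frac{dM}{ds}=\int_F(\iota_vd\zeta+\partial_s\zeta)\leq CM .
\]
So the area stays bounded. By Lemma~\ref{limit} and Proposition~\ref{degiorgi}, the pair is still fibred at the limiting time.
\end{proof}

\subsection{Linear interpolation}\label{s:linear}

\begin{proposition}\label{linear}
Let $\uo$ be fibred. There is a $\T^2$-invariant form $\eta\in[\omega_2]$ such that $(\omega_1,(1-s)\omega_2+s\eta)$ is definite for $s\in[0,1]$, and the wedge products of $\omega_1,\eta$ are constant multiples of one volume form. If $X=\T^4$, then $\uo$ extends to a hypersymplectic structure.
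\end{proposition}

\begin{proof}
Use the action generated by the action coordinates $u_1,u_2$ of $\omega_1$, and let $\theta_1,\theta_2$ be connection forms. Then $\omega_1=\sum du_k\wedge\theta_k$ modulo forms pulled back from the base.

Let $\mathcal C$ be the set of closed forms $\eta$ which vanish on the fibres and satisfy $\iota_v\omega_1\wedge\iota_v\eta>0$ on the fibre for every transverse vector $v$. This set is convex and $\T^2$-invariant, and it contains $\omega_2$. Each of its members forms a definite pair with $\omega_1$.

The average $\bar\omega_2$ of $\omega_2$ lies in $\mathcal C$. Modulo forms from the base it equals $\sum\beta_k\wedge\theta_k$, with $\beta_k$ closed 1-forms on the base. Write $\beta_k=\beta_k^0+dh_k$, where $\beta_k^0$ is the average of $\beta_k$ under translations in $u$. Put $\eta=\bar\omega_2-d\sum h_k\theta_k$. Modulo forms from the base this is $\sum\beta_k^0\wedge\theta_k$. Membership of $\mathcal C$ is a convex, translation-invariant condition on $(\beta_1,\beta_2)$, so $\eta\in\mathcal C$. Forms from the base do not affect the wedge products, which are therefore constant multiples of $du_1\wedge du_2\wedge\theta_1\wedge\theta_2$.

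If $X=\T^4$ we can take the $\theta_k$ closed. For suitable signs and large $\Lambda$, the closed form $\pm\theta_1\wedge\theta_2\pm\Lambda\,du_1\wedge du_2$ tames $I$, and so completes the triple.
\end{proof}

When $\int\omega_i\wedge\omega_j=2\delta_{ij}$, the pair $(\omega_1,\eta)$ is holomorphic symplectic. So in cases (a) and (b) it remains to show that $\uo$ is fibred. This property does not depend on the choice of basis $\omega_1,\omega_2$.

\subsection{Circle-invariant pairs}

\begin{proposition}\label{circle}
Theorem~\ref{main} holds in case \textup{(c)} when $b_1(X)$ is even.
\end{proposition}

\begin{proof}
Let $v$ generate the action. At a fixed point the action preserves $\Omega$, so its weights are $(k,-k)$ with $k\neq0$. The localisation formula for $\int_X1=0$ gives $\sum k^{-2}=0$, so there are no fixed points. An element which fixes a point $x$ acts on $T_xX$ as an element of finite order in $\SL(2,\C)$ fixing $v$, so it is trivial. Hence the action is free, $\chi(X)=0$, and $b_1=4$ by \eqref{betti}.

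The forms $\alpha_i=\iota_v\omega_i$ descend to closed, pointwise independent 1-forms on $Y=X/S^1$. Approximating them by rational forms, as in \cite{Ti}, exhibits $Y$ as a circle bundle over $\T^2$. Since $b_1(X)=4$, we must have $Y=\T^3$ and $X=S^1\times Y$. Also $[\alpha_1\wedge\alpha_2]\neq0$, because no combination of the $\alpha_i$ has a zero.

We claim there is a closed form $\alpha_3$ with $\alpha_1\wedge\alpha_2\wedge\alpha_3>0$. The primitives of $\alpha_1,\alpha_2$ define a fibration $\widetilde Y\to\R^2$ with connected fibres. Transverse invariant measures for the foliation $\alpha_1=\alpha_2=0$ correspond to measures on $\R^2$ invariant under the period group. Translations of $\R^2$ are induced by flows on $Y$, so they preserve the homology class of the associated cycle. Averaging turns any such measure into a multiple of Lebesgue measure. So every foliation cycle is homologous to a positive multiple of $\alpha_1\wedge\alpha_2$, and Sullivan's criterion \cite{Su} provides $\alpha_3$.

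From here the argument is that of \cite{FHY}. Write
\[
\omega_i=d\theta\wedge\alpha_i+\sum_{(pqr)=(123)}B_{ip}\,\alpha_q\wedge\alpha_r .
\]
Definiteness says that $(B_{ij}+B_{ji})_{i,j\leq2}$ is positive definite, which is a convex condition. Replace each $B_{ip}$ by its mean with respect to $\alpha_1\wedge\alpha_2\wedge\alpha_3$. This preserves the cohomology classes and makes the wedge products constant.
\end{proof}

\begin{remark}
If an invariant form $\omega_3$ completes the pair to a triple, one can take $\alpha_3=\iota_v\omega_3$ up to sign and average $\omega_3$ too. This recovers \cite[Theorem 1.2]{FHY}.
\end{remark}

\section{Existence of Lagrangian Tori}\label{s:tori}

\subsection{Monopoles and their limits}

We use the following case of the family wall-crossing formula of Li and Liu \cite[\S4]{LL}.

\begin{theorem}\label{wall}
Let $Z$ be a compact spin 4-manifold with $(b_1,b^+,b^-)=(3,2,2)$, and twist the spin structure by a line bundle of class $A$. Suppose that $A^2=2$, or that $A^2=0$ and $A\cup\alpha\cup\alpha'\neq0$ for some $\alpha,\alpha'\in H^1(Z)$. If a loop of metrics and perturbations misses the wall and winds once around it, then the Seiberg--Witten equations have a solution at some point of the loop.
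\end{theorem}

Indeed, the invariants of a constant loop vanish. The wall-crossing number is $\pm1$ in the first case, with three classes from $H_1$ inserted. In the second case, with one class inserted, it is a coefficient of the 2-form $(\alpha,\alpha')\mapsto A\cup\alpha\cup\alpha'$.

For an almost K\"ahler structure $(\omega,J)$, Taubes's form of the equations \cite{Ta} involves a connection $\nabla$ with curvature $R$ on a line bundle $\mathcal E$, and sections $\alpha$ of $\mathcal E$ and $\beta$ of $K^{-1}\otimes\mathcal E$. With a suitable normalisation they read
\[
\bar\partial\alpha+\bar\partial^*\beta=0,\qquad i\Lambda_\omega R=r(1-|\alpha|^2+|\beta|^2),\qquad R^{0,2}=c\,r\,\bar\alpha\beta .
\]
Put
\begin{gather*}
e=|\nabla\alpha|^2+r(1-|\alpha|^2)^2,\qquad
\varepsilon=|\nabla\beta|^2+r(1+|\alpha|^2+|\beta|^2)|\beta|^2,\\
\cJ=iR+d\Im(\bar\alpha\nabla\alpha)=(1-|\alpha|^2)\,iR+i\nabla\alpha\wedge\overline{\nabla\alpha}.
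\end{gather*}
The $\beta$-component of the Weitzenb\"ock formula \cite[\S2]{Ta} bounds $d^*d|\beta|^2+c\,\varepsilon$ by $C(|\alpha|+|\beta|+|\nabla\alpha|)|\beta|$. The Dirac equation gives $|\bar\partial\alpha|^2\leq C\varepsilon$. Hence, for large $r$,
\begin{equation}\label{estimates}
\begin{gathered}
d^*d|\beta|^2+c\,\varepsilon\leq\frac Cr(1+e),\qquad |R^+|^2\leq Cr(e+\varepsilon),\\
\big|\cJ^+-\tfrac12e\,\omega\big|\leq C(\varepsilon+\sqrt{e\varepsilon}).
\end{gathered}
\end{equation}

We need a local substitute for Taubes's compactness theorem. A \emph{holomorphic cycle} is a locally finite sum of closed irreducible holomorphic curves, with positive integer multiplicities.

\begin{lemma}\label{cycle}
On a possibly open 4-manifold, take solutions with $r\to\infty$ for almost K\"ahler structures converging smoothly to $(\omega,J)$. Suppose that $e+r^{-1}|R|^2$ is bounded in $L^1_{\rm loc}$ and that $\varepsilon\to0$ in $L^1_{\rm loc}$. Then a subsequence of $\cJ/2\pi$ converges to a $J$-holomorphic cycle.
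\end{lemma}

\begin{proof}
Parise, Pigati and Stern \cite[Theorem 1.2]{PPS} prove the following on a closed manifold. For any sections with $|\alpha|\leq1$ and any connections such that $\int(e+r^{-1}|R|^2)$ is bounded, a subsequence of $\cJ/2\pi$ converges to an integral cycle. No equation is assumed, so the result localises by doubling a compact domain. Truncating $\alpha$ to the unit disc does not increase $e$. It changes $\Im(\bar\alpha\nabla\alpha)$ by at most $e/\sqrt r$, so it does not affect the limit.

By \eqref{estimates}, the self-dual part of the limit is a non-negative multiple of $\omega$. So almost all its tangent planes are positively oriented complex lines. Such an integral cycle is a holomorphic cycle, by Rivi\`ere and Tian \cite{RT}.
\end{proof}

Now let $J$ be adapted, and let $\eta$ be a compatible symplectic form, given by Theorem~\ref{compatible}. Both $\eta$ and $\omega_1$ are self-dual for the associated metric, and $\eta\wedge\omega_1=0$. We use the loop $\eta_\theta=\cos\theta\,\eta+\sin\theta\,\omega_1$, with the conformally rescaled almost K\"ahler structures $(\eta_\theta,J_\theta)$. Note that
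\begin{equation}\label{theta}
\eta_\theta\wedge\omega_1=\sin\theta\;\omega_1^2,\qquad\eta_\theta\wedge\eta=\cos\theta\;\eta^2 .
\end{equation}

\subsection{Odd first Betti number}

In this subsection $b_1=3$. The intersection lattice is the sum of two hyperbolic planes, and $P^\perp$ is negative definite. So for any non-zero class $A$ with $A^2\geq0$, a rotation of $(\omega_1,\omega_2)$ arranges that
\begin{equation}\label{pure}
\omega_1\cdot A=0<\omega_2\cdot A .
\end{equation}

\begin{lemma}\label{curves}
If $A$ is as in Theorem~\ref{wall} and satisfies \eqref{pure}, then it is represented by a $J$-holomorphic cycle for every adapted $J$.
\end{lemma}

\begin{proof}
The forms $\eta,\omega_1$ span the self-dual harmonic forms. So for large $r$ Taubes's perturbations wind once around the wall, and there is a solution for some $\theta=\theta(r)$. Integrating \eqref{estimates} and using $\int\cJ\wedge\eta_\theta=2\pi A\cdot\eta_\theta$, we find $\int e\leq C$ and $\int\varepsilon\to0$. Also $\|R\|^2\leq2\|R^+\|^2\leq Cr$, since $A^2\geq0$. Lemma~\ref{cycle} gives a $J_\theta$-holomorphic cycle in the class $A$. By \eqref{theta} its $\omega_1$-area has the sign of $\sin\theta$, so $J_\theta=\pm J$. The sign is positive because $\omega_2\cdot A>0$.
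\end{proof}

Call a class $A$ \emph{good} if it is primitive, $A^2=0$, and $A\cup\alpha\cup\alpha'\neq0$ for some $\alpha,\alpha'\in H^1(X)$.

\begin{proposition}\label{oddtori}
The directions of good classes are dense in the null cone. Let $A$ be good and satisfy \eqref{pure}, and let $J$ be adapted. Then there is a $J$-holomorphic cycle in the class $A$. Every such cycle is an embedded torus $L$ for which $H^1(X)\to H^1(L)$ is onto.
\end{proposition}

\begin{proof}
We first show that the cup product on $H^1(X)$ is non-zero. Take $A'$ with $A'^2=2$. After rotating and perturbing the pair, $A'$ satisfies \eqref{pure} and its multiples are the only integral classes orthogonal to $\omega_1$. The cycle from Lemma~\ref{curves} is then irreducible. Its normalisation $f\colon\Sigma\to X$ has genus at most 2.

Suppose that $f^*$ has a kernel on $H^1$. Then $f$ lifts to an infinite cyclic cover, where the sum of $N$ consecutive lifts has square $2N+O(1)$. So finite cyclic covers contain arbitrarily many disjoint cycles of positive square, contradicting \eqref{betti}. Hence $f^*H^1(X)$ is a 3-dimensional subspace of $H^1(\Sigma)$, and it cannot be isotropic.

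It follows that the primitive null classes which are not good lie in a proper subspace. Rational directions are dense in the null cone, so the first claim follows.

Next, every irreducible curve has non-negative square. Otherwise it is an embedded sphere of square $-2$, and its lifts to large cyclic covers contradict \eqref{betti}. So the components of a cycle in the class $A$ lie in one closed light cone of the Lorentzian space $\omega_1^\perp$. Their sum $A$ is null and primitive, so there is a single component, of multiplicity one. It is not rational, because $\alpha\cup\alpha'$ is non-zero on it. By adjunction it is an embedded torus, and $\alpha,\alpha'$ restrict to a basis of its first cohomology.
\end{proof}

\subsection{The four-torus}

\begin{proposition}\label{eventori}
Let $X=\T^4$ and let $[\omega_1]$ be integral. Then some finite cover of $X$ contains an embedded torus on which $\omega_1=0$ and $\omega_2>0$.
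\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} Every class in $\omega_1^\perp$ contains a closed form whose wedge product with $\omega_1$ vanishes. So, after perturbing $\eta$ and $J$, we may assume that $[\eta]$ is rational. Let $\Omega_1,\Omega_2$ be the constant forms representing $[\omega_1],[\eta]$. They are a rational definite pair, so both vanish on some rational 2-plane $\Pi$. Choose integral coordinates $(x,y,\phi_1,\phi_2)$ with $\Pi=\langle\partial_{\phi_1},\partial_{\phi_2}\rangle$ and
\[
\Omega_1(\partial_x,\partial_{\phi_2})=0,\qquad\kappa:=\Omega_2(\partial_x,\partial_{\phi_2})>0 .
\]
Write $\T^3$ for a level set of $x$, and $\widetilde X=\R\times\T^3$. Write $X_m$ for the $m$-fold cover in the $x$-direction.

\emph{Step 2: lowering $b^+$.} Glue the ends of $[0,n]\times\T^3$ by the shear $\phi_1\mapsto\phi_1+y$. The result $Z_n$ is the Kodaira--Thurston manifold, with Betti numbers $(3,2,2)$. The class $A$ of the torus $\{y=\phi_1=0\}$ has square zero and pairs non-trivially with $dx\wedge d\phi_2$.

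The shear preserves $\Omega_i|_{\T^3}$. So $\omega_1$ and $\eta$ extend from $\{1\leq x\leq n-1\}$ to closed forms on $Z_n$, with bounds independent of $n$. They need not be symplectic near the seam. Extend the metrics and Taubes's perturbations in the same way, so that the perturbation is a fixed multiple of $r\eta_\theta^+$ plus a bounded term. We have
\[
A\cdot\omega_1=O(1),\qquad A\cdot\eta=\kappa n+O(1),\qquad[\eta_\theta]^2\geq cn .
\]
At a reducible solution, $iR$ differs from the corresponding multiple of $r\eta_\theta$ by a closed form with bounded self-dual part. The square of the class of this form is at most $Cn$, but also at least $cr^2n-Crn$. So there are no reducibles for $r\geq r_0$, where $r_0$ is independent of $n$. Letting $r\to\infty$ shows that the loop winds once around the wall. Theorem~\ref{wall} therefore gives a solution, at some $\theta=\theta(r,n)$, for all $r\geq r_0$ and all large $n$.

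\emph{Step 3: energy.} Write $O_r$ for bounds which may depend on $r$ but not on $n$, and let $G=\{2\leq x\leq n-2\}$. By the maximum principle the spinor and $R^+$ are $O_r(1)$. So $\|R\|^2=2\|R^+\|^2=O_r(n)$. By the Weitzenb\"ock formula, the derivative of the spinor is $O_r(1)$ in $L^2$ on each unit slab. Cutting off the exact term in $\cJ$ outside $G$, we obtain
\begin{equation}\label{averages}
\int_G\cJ\wedge\omega_1=O_r(\sqrt n),\qquad\int_G\cJ\wedge\eta=2\pi\kappa n+O_r(\sqrt n).
\end{equation}
Take $n=n(r)$ so large that these errors, and the other $O_r(1)$ contributions from near the seam, are at most $n/r$. Integrating \eqref{estimates} and pairing $\cJ$ with $\eta_\theta$ gives
\[
\int_G(e+r^{-1}|R|^2)\leq Cn,\qquad\int_G\varepsilon\leq Cn/r .
\]
By \eqref{theta}, the second equation in \eqref{averages} forces $\cos\theta>0$ and $\int_Ge\geq cn$. The first then forces $\theta\to0$ as $r\to\infty$.

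\emph{Step 4: a stationary limit.} View the solution as defined on $G\subset\widetilde X$, and translate it by $-j$, where $j$ is uniformly distributed in $\{1,\dots,n\}$. The laws of the measures $\cJ$, $e+r^{-1}|R|^2$ and $\varepsilon$ are tight. Pass to a limit as $r\to\infty$, realised almost surely by Skorokhod's theorem, and apply Lemma~\ref{cycle}. We get a random $J$-holomorphic cycle $\Gamma\subset\widetilde X$ whose law is invariant under integer translations. It crosses $\T^3$ in the class of the $\phi_2$-circle. By \eqref{averages} and Fatou's lemma, its expected $\eta$-area in a unit slab is at most $\kappa$. By Birkhoff's theorem, after conditioning on an invariant event of positive probability,
\begin{equation}\label{growth}
\int_{\Gamma\cap\{0\leq x\leq m\}}\eta\leq\kappa m+o(m).
\end{equation}

Write $\Gamma=\sum k\,\Gamma^{(k)}$, where $\Gamma^{(k)}$ is the union of the components of multiplicity $k$. Choose a cycle in the support of the law of $(\Gamma,\Gamma^{(1)},\Gamma^{(2)},\dots)$. Choose a level $x=x_0$ which meets this cycle transversely at smooth points, in $p$ circles say. By Allard's theorem, every cycle in a small neighbourhood $\mathcal N$ of it consists near this level of $p$ annuli, smoothly close to the given ones and with the same multiplicities. By the ergodic theorem we can fix a $\Gamma$ which satisfies \eqref{growth} and whose translate by $-j$ lies in $\mathcal N$ for a set of $j\geq0$ of positive density. Call these $j$ \emph{returns}.

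\emph{Step 5: closing up.} Given returns $j<j'$, put $m=j'-j$. Take the part of $\Gamma$ between the levels $x_0+j$ and $x_0+j'$, and glue corresponding annuli. This gives a closed cycle $\Gamma(j,j')\subset X_m$, holomorphic for an almost complex structure tamed by $\eta$. Since $X_m$ is aspherical, no component is rational. So $\Gamma(j,j')^2$ is a non-negative integer, and it vanishes only if the components are disjoint embedded tori.

The class of $\Gamma(j,j')$ is $A_m+\xi$, where $A_m$ is the class of the $(x,\phi_2)$-torus and $\xi\in H_2(\T^3)$. Its square is $2l(\xi)$, where $l(\xi)=A_m\cdot\xi$ does not depend on $m$. The square is therefore additive over consecutive returns.

The functional $l$ vanishes on $[\Pi]$, so $l=k_1\Omega_1+k_2\Omega_2$ on $H_2(\T^3;\R)$. We claim that $k_2\geq0$. If not, choose $\xi$ with $\Omega_1(\xi)=0$ and $\Omega_2(\xi)=-\kappa$. Then $A_1+\xi$ has positive square and is orthogonal to $\Omega_1$, $\Omega_2$ and $[\Pi]$. This is impossible, since $[\Pi]$ is a non-zero null vector in the Lorentzian space $\langle\Omega_1,\Omega_2\rangle^\perp$.

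For $\Gamma(j,j')$ we have $\Omega_1(\xi)=O(1)$. With $j$ fixed and $j'\to\infty$, \eqref{growth} gives $\Omega_2(\xi)\leq o(j')$. Hence $\Gamma(j,j')^2=o(j')$. The returns have positive density, so there are arbitrarily long runs of consecutive returns within which all the squares vanish.

Consider the part of $\Gamma$ spanned by such a run. It is a smooth surface with Euler characteristic zero and $2p$ boundary circles. If it has a closed component, that component is the torus we want. If not, its topology is bounded in terms of $p$, so disjoint circles on it represent a bounded number of homology classes. In a long run we can therefore find returns $j<j'$ at which each of the $p$ circles is homologous in $\Gamma$ to its counterpart.

Project to $X$. Such a homology, together with the thin annulus between the two circles, forms a closed surface. Its $\omega_1$-area is an integer and equals the area of the thin annulus. If $\mathcal N$ was chosen small, this area is zero. So in a Weinstein neighbourhood the two Lagrangian annuli to be glued differ by a small \emph{exact} 1-form, and the gluing can be made Lagrangian. Any component of $\Gamma(j,j')$ is now the required torus. It is $\omega_2$-symplectic because $\omega_2$ tames $J$.
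\end{proof}

This torus has non-zero class, so it is $\pi_1$-injective. After passing to a further cover its class is primitive.

\section{From a Lagrangian Torus to a Fibration}\label{s:cut}

This section proves the following.

\begin{theorem}\label{cut}
Let $[\omega_1],[\omega_2]$ be integral. Suppose that either $X=\T^4$, or $b_1=3$ and there is a good class $A$ with $\omega_1\cdot A=0$ and $\omega_2\cdot A=1$. Then $X$ is aspherical and $\uo$ is fibred.
\end{theorem}

In the first case we are free to pass to finite covers, as we check at the end. So by Section~\ref{s:tori} there is an embedded torus $L$, in a primitive class $A$, with $\omega_1|_L=0$ and $\omega_2|_L>0$. There are closed forms $\alpha_1,\alpha_2$ on $X$ which restrict to a basis of $H^1(L)$.

\subsection{A hypersurface swept out by tori}

Choose $\zeta$ taming $I$ with $\zeta|_L=0$. For $\lambda\in\R$, let $J_\lambda$ be the adapted structure defined by $\zeta-\lambda\omega_2$. Let $B$ be the component containing $L$ of the space of embedded tori which are $J_\lambda$-holomorphic for some $\lambda$. The function $\lambda\colon B\to\R$ is proper. Indeed, a Gromov limit is again an embedded torus: by Proposition~\ref{oddtori} if $b_1=3$, and by asphericity, primitivity and adjunction if $X=\T^4$.

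\begin{lemma}\label{flux}
The flux makes $B$ a complete flat surface $\R^2/\Lambda$, with $\Lambda\neq0$ a group of translations. After perturbing $\zeta$, some regular level set of $\lambda$ has a non-contractible component.
\end{lemma}

\begin{proof}
Put $\langle\lambda\rangle=\sqrt{1+\lambda^2}$, and use a metric for which $\omega_1,\omega_2,\zeta$ are self-dual. On a torus in $B$ the area form is comparable to $\langle\lambda\rangle\omega_2$. In terms of $a=\iota_v\omega_1|_L$, the linearised equations are
\begin{equation}\label{drift}
da=0,\qquad\langle\lambda\rangle\,dKa+b\wedge a=\dot\lambda\,\omega_2 .
\end{equation}
Here $b\wedge a=\iota_vd\zeta$. The coefficients $b$ and $K$ are bounded and $a\wedge Ka$ is definite, uniformly on $B$.

For $a=df$ the left-hand side is a scalar elliptic operator with no term of order zero. By the maximum principle its kernel is the constants and its cokernel is spanned by a positive function $g$. So \eqref{drift} has a unique solution for each class $[a]$, and $B$ is a smooth surface on which $[a]\in H^1(L)$ is a closed coframe. The forms $\alpha_1,\alpha_2$ trivialise $H^1(L)$ over $B$, so this is a flat structure with trivial linear holonomy.

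Pair the image of $f=\log g$ with $g$. This gives $\langle\lambda\rangle\int|dg|^2/g\leq C\int|dg|$, and hence $\langle\lambda\rangle\int|dg|\leq C\int g$ by Cauchy--Schwarz. Now take $a=\alpha_j+df$ in \eqref{drift} and pair with $g$:
\[
|\dot\lambda|\int g\,\omega_2\leq C\int\big(\langle\lambda\rangle|dg|+g\big)\,dA\leq C\langle\lambda\rangle\int g\,\omega_2 .
\]
So the proper function $\operatorname{arsinh}\lambda$ is Lipschitz, and $B$ is complete.

Along a component $\gamma$ of a regular level set, the tori are holomorphic for one almost complex structure. They are therefore disjoint, and their variation fields have no zeros. So they sweep out an embedded hypersurface $Y$.

Suppose that $B=\R^2$. Then there are such curves $\gamma$ bounding discs of arbitrarily large area. Take an infinite cyclic cover of $X$ to which $L$ lifts. The family of tori over the disc lifts too. It maps with degree $\pm1$ onto a compact domain bounded by a lift of $Y$, and with degree zero elsewhere. The translates of this domain have disjoint boundaries and cannot be nested, so they are disjoint. Its $\omega_1$-volume, which is a fixed multiple of the area of the disc, is therefore at most that of $X$. This is a contradiction.

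If $B$ is a cylinder, properness gives a non-contractible regular level curve. Suppose that $B$ is a torus. Replacing $\zeta$ by $\zeta+f\omega_2$ changes $\lambda(L)$, to first order, by $\int_Lgf\omega_2/\int_Lg\,\omega_2$. So we can vary the values of $\lambda$ at two tori independently. Using $f$ which vanish on $L$, we can also vary $d\lambda$ at $L$ arbitrarily. For generic $f$, then, $\lambda$ is a Morse function with distinct critical values. On a torus such a function has a non-contractible regular level curve.
\end{proof}

Fix such a curve $\gamma$ and its hypersurface $Y$. We regard $\gamma$ as embedded in the flat cylinder which it generates. The monodromy of $Y\to\gamma$ is trivial, so $Y$ is a 3-torus. The numbers $\int_Y\alpha_j\wedge\omega_1$ give the period of $\gamma$, which is non-zero. So $Y$ does not separate $X$.

If $y$ is a parameter on $\gamma$, then $\omega_1|_Y=dy\wedge a_y$ with $a_y$ a closed, nowhere-vanishing 1-form on the fibre. There is a closed form $b_y$ with $a_y\wedge b_y>0$, by \cite{Ca}. By convexity it can be chosen smoothly in $y$. These forms give translation structures on the fibres. Together with a section, they identify $Y$ with $\gamma\times E$, where $E=\C/\Z[i]$ has coordinate $\phi$ and is oriented by $\omega_2$. By the uniqueness of neighbourhoods of hypersurfaces, $Y$ has a collar
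\[
N=\cA\times E,\qquad\omega_1=\Re(dz\wedge d\phi).
\]
Here $z$ is a linear coordinate on the flat cylinder, which we write as $\C/\Z w$, and $\cA$ is an annulus around $\gamma$.

We choose the section dual to $[\omega_2]|_Y$, so that $[\omega_2]|_N$ is the class of a constant area form $\sigma_E$ on $E$. When $b_1=3$ this is possible because $\omega_2\cdot A=1$. When $X=\T^4$ the dual class is a rational multiple of a multisection. It becomes a section in a finite cover of $X$, because $[Y]\neq0$ makes $H_1(Y)\to H_1(X)$ injective.

A \emph{collar form} is the pull-back of a non-negative 2-form with compact support in $\cA$. Write $\omega_2=\sigma_E+d\beta$ on $N$, and let $\chi(z)$ be a cut-off function. The forms $\omega_2-s\,d(\chi\beta)$ are positive on the fibres $E$. So by Lemma~\ref{thurston}, after first adding a large collar form, we can deform $\omega_2$ inside $N$ until, on a smaller collar,
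\begin{equation}\label{product}
\omega_2=\sigma_E+\sigma,\qquad\sigma\text{ an area form on }\cA .
\end{equation}
We rename the smaller collar $N=\cA\times E$. The product complex structure on it is adapted.

\subsection{A foliation by Lagrangian cylinders}

Let $\widetilde X$ be the infinite cyclic cover dual to $Y$, with lifts $Y_j\subset N_j$ for $j\in\Z$. Fix $n\geq1$ and make the deformation \eqref{product} in $N_0,\dots,N_n$. Choose an adapted $J$ which is the product structure on these collars.

Compactify $\C/\Z w$ to a sphere by adding points $\pm\infty$. The curve $\gamma$ cuts this sphere into discs $\Delta_\pm$. Let $W$ be the region between $Y_0$ and $Y_n$, and put
\[
\overline W=(\Delta_-\times E)\cup W\cup(\Delta_+\times E).
\]
The structures $J$ and $\omega_2$ extend as products, making $\overline W$ a compact symplectic manifold with a tamed almost complex structure. The $(2,0)$-form with real part $\omega_1$ extends with no zeros, and with simple poles along $D_\pm=\{\pm\infty\}\times E$. So $c_1=D_++D_-$, and
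\[
c_1\cdot\omega_2>0,\qquad c_1^2=0,\qquad\chi(\overline W)=0 .
\]
By Liu \cite{Liu} and Ohta--Ono \cite{OO}, the first condition makes $\overline W$ rational or ruled. The other two then make it a minimal ruled surface over a torus. The fibre generates $\pi_2$, so no bubbling is possible. By McDuff \cite{Mc1}, there is a smooth fibration $p\colon\overline W\to\Sigma$ by $J$-holomorphic spheres $S_q$.

Each $D_\pm$ meets the spheres positively and $c_1\cdot S_q=2$, so both are sections. We identify $\Sigma$ with $D_-=E$. A torus $\{z\}\times E$ in any collar has square zero, zero intersection with $D_-$, and the same area as $D_-$. Since $b^\pm(\overline W)=1$, it is homologous to $D_-$ and is a section too. So in each collar and each cap, $S_q$ is the graph of a holomorphic map $h_q$ to $E$.

In particular $W$ is an annulus bundle over $\Sigma$. Taking $n=1$, we see that $X$ is aspherical and $\pi_1(X)=\Z^3\rtimes_\mu\Z$ with $\mu\in\SL(3,\Z)$. If $b_1=3$ then $\mu-1$ has rank one, so $\mu$ is a transvection. In both cases, all finite covers of $X$ have the same Betti numbers as $X$.

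Because $[\omega_1]$ is integral, there is a closed geodesic $\ell\subset\Sigma$ on which $\Re(w\,d\phi)$ vanishes. For $q\in\ell$, let $v$ be the variation field of the Lagrangian cylinder $S_q^\circ=S_q\setminus D_\pm$ as $q$ moves along $\ell$. The 1-form $\iota_v\omega_1$ on $S_q^\circ$ is closed and nowhere zero. On the collars and caps it equals $-\Re(\dot h\,dz)$, where $\dot h$ is holomorphic and nowhere zero. Its period is $-\Re(\dot h(\pm\infty)w)$, which vanishes by the choice of $\ell$. So
\[
\iota_v\omega_1|_{S_q^\circ}=df .
\]
The function $f$ is harmonic on each collar, and $|f|\to\infty$ at both ends. It has no critical points, so after orienting $\ell$ suitably $f\to\pm\infty$ at $D_\pm$. Hence its level sets are circles foliating $S_q^\circ$.

\begin{lemma}\label{harnack}
There is a constant $m$, depending only on $\cA$ and $\gamma$, such that no level circle of $f$ meets more than $m$ of the hypersurfaces $Y_j$.
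\end{lemma}

\begin{proof}
Put $\gamma_j=S_q\cap Y_j$, and suppose that the circle $f=0$ meets $\gamma_j$ for $j_0\leq j\leq j_1$. Let $P_j=\max_{\gamma_j}f$ and $Q_j=-\min_{\gamma_j}f$. Since $f$ has no critical points, $f<P_j$ on the $D_-$ side of $\gamma_j$, and $f>-Q_j$ on the $D_+$ side.

So for $j_0<j<j_1$ we have $P_j,Q_j>0$, and both $P_{j+1}-f$ and $f+Q_{j-1}$ are positive harmonic functions on $S_q\cap N_j\cong\cA$. Let $H>1$ be a Harnack constant for $\gamma\subset\cA$. Then
\[
P_{j+1}+Q_j\leq H(P_{j+1}-P_j),\qquad Q_{j-1}+P_j\leq H(Q_{j-1}-Q_j).
\]
These give $P_{j+1}\geq\frac H{H-1}P_j$ and $Q_{j-1}\geq\frac H{H-1}Q_j$. They also give $H^{-1}\leq P_{j+1}/Q_j\leq H$. The ratio $P_{j+1}/Q_j$ thus grows geometrically while staying in a fixed interval, and this bounds $j_1-j_0$.
\end{proof}

\subsection{A bi-Lagrangian torus on a finite cover}

Take $n=4m+4$ and fix $z_0\in\gamma$. For $q\in\ell$, let $\delta_q^-$ and $\delta_q^+$ be the level circles through the points of $S_q$ over $z_0$ in $Y_{m+1}$ and $Y_{3m+3}$. By Lemma~\ref{harnack}, both lie between $Y_1$ and $Y_{n-1}$, and they lie on opposite sides of $N_{2m+2}$.

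To each level circle assign the $\omega_2$-area of the disc it bounds in $S_q$ on the $D_-$ side. Add a large collar form in $N_{2m+2}$ to $\omega_2$; this still tames $J$. Now one number exceeds the areas of all the $\delta_q^-$ and is less than the areas of all the $\delta_q^+$. Let $\delta_q$ be the level circle with exactly this area, and put
\[
F=\bigcup_{q\in\ell}\delta_q .
\]
This is an embedded, $\pi_1$-injective torus between $Y_1$ and $Y_{n-1}$. It is Lagrangian for $\omega_1$, because $\omega_1(v,\dot\delta_q)=df(\dot\delta_q)=0$.

The enclosed area is constant, so the integral of $\omega_2|_F$ along each circle $\delta_q$ vanishes. Hence $\omega_2|_F=dg\wedge dq$ for a function $g$ on $F$, where $dq$ is a constant 1-form on $\Sigma$ which is non-zero on $\ell$. Extend $g$ with support close to $F$, and put $\rho=dg\wedge p^*dq$. Then $\omega_2-\rho$ vanishes on $F$, and $\rho$ vanishes on the spheres.

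Let $\tau_0=p^*\sigma_E$. This form vanishes on $F$, is non-negative on complex lines, and satisfies $\tau_0^2=\tau_0\wedge\omega_1=0$. By Lemma~\ref{thurston} there is a $\Lambda$ such that $(\omega_1,\omega_2-s\rho+\Lambda\tau_0)$ is definite on $W$ for $s\in[0,1]$. Choose also $\epsilon>0$ such that $\omega_2-\epsilon\tau_0$ tames $J$.

It remains to make these changes without altering the cohomology class. Take a cyclic cover $\widehat\Sigma\to\Sigma$ of large degree to which $\ell$ lifts, and let $\widehat X\to\widetilde X$ be the corresponding cover. Keep one lift of $F$ and of $\rho$. On $\widehat\Sigma$ there is a function $\psi\geq-\epsilon$, of mean zero, which equals $\Lambda$ on the projection of the support of $\rho$. Write $\psi\sigma_E=d\vartheta$ and put
\[
\tau=d(\chi\,p^*\vartheta).
\]
Here $\chi$ is a cut-off function which equals $1$ between the end collars $N_0,N_n$, depends only on $z$ inside them, and vanishes beyond them.

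Consider the path $\omega_2+t\tau$, $t\in[0,1]$, followed by $\omega_2+\tau-s\rho$, $s\in[0,1]$. Away from the support of $d\chi$, these forms make definite pairs with $\omega_1$. In the end collars they are positive on the tori $z=\text{const}$. By Lemma~\ref{thurston}, the whole path is definite once we have first added large collar forms in $N_0$ and $N_n$.

We have now deformed the pull-back of the original form $\omega_2$, with $\omega_1$ fixed, to a form which vanishes on $F$. The deformation has compact support in $\widehat X$. At each time it changes $\omega_2$ by collar forms and by the differential of a compactly supported 1-form.

Some power of the deck translation of $\widetilde X$ lifts to $\widehat X$, because some power of $\mu$ preserves any given subgroup of finite index in $\Z^3$. Dividing by a large multiple of this power gives a finite cover $X'\to X$ to which the deformation descends. Since $H^2(X')=H^2(X)$, the classes of collar forms in different collars are proportional. So we can restore the class of $\omega_2$ at each time by subtracting a tiny collar form in each of very many unused collars. This preserves definiteness, and turns the deformation into an isotopy on $X'$.

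\begin{proof}[Proof of Theorem~\ref{cut}]
On $X'$, the pull-back of $\uo$ is isotopic to a pair with an essential torus. By Propositions~\ref{degiorgi} and~\ref{isotopy}, the pull-back is itself fibred. Project a fibre to the original manifold $X$, through all the covers we have taken. The image is an irreducible $I$-holomorphic curve. It has square zero, because $H^2(X')=H^2(X)$. It is not rational, because the map is $\pi_1$-injective. By adjunction it is an essential torus, and Proposition~\ref{degiorgi} applies on $X$.
\end{proof}

Applying Theorem~\ref{cut} to an integral basis of $P$, and then Proposition~\ref{linear} to the original basis, proves case (b) of Theorem~\ref{main}.

\section{Changing the Cohomology Classes}\label{s:periods}

In this section $b_1=3$.

\begin{lemma}\label{inflate}
Let $A$ be good and satisfy \eqref{pure}, let $J$ be adapted, and let $t\geq0$. Then $[\omega_2]+tA$ contains a closed form $\eta$ which tames $J$. If $\uo$ is fibred, then so is $(\omega_1,\eta)$, for every such $\eta$.
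\end{lemma}

\begin{proof}
Let $L$ be a $J$-holomorphic torus in the class $A$. Choose a normal coordinate $z$ with $dz$ complex linear along $L$, so that $\bar\partial z=O(|z|)$. For $\psi\geq0$, the closed form $\psi(|z|)\,i\,dz\wedge d\bar z$ is at least $-C\psi|z|^2$ on unit complex lines. We can give it any total mass on the normal disc while keeping $\psi|z|^2$ small, because $\int d|z|/|z|$ diverges. Adding it to $\omega_2$ proves the first claim.

For the second, take the isotopy $(\omega_1,\omega_2^s)$ of Proposition~\ref{linear}. Choose adapted structures $J^s$ along it, with $J^0=J$ and $J^1$ invariant under $\T^2$. For each $s$ the class $[\omega_2]+tA$ contains a form taming $J^s$. Taming is an open and convex condition, so there is a smooth family $\eta^s$ of such forms with $\eta^0=\eta$ and $\eta^1$ invariant. The orbits are null-homologous, so $\eta^1$ vanishes on them. Thus $(\omega_1,\eta)$ is isotopic to a fibred pair, and Proposition~\ref{isotopy} applies.
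\end{proof}

Let $\mathcal D$ be the set of pairs of classes $a=(a_1,a_2)$ which span a positive plane. The group $\GL(2,\R)$ acts on $\mathcal D$ with connected quotient. After a rotation, the change of class in Lemma~\ref{inflate} is the forward flow
\[
\Phi^A_t(a)_i=a_i+t\,(a_i\cdot A)A,\qquad t\geq0 .
\]

\begin{lemma}\label{control}
For each $a\in\mathcal D$ there are flows $\Phi^1,\dots,\Phi^k$, each either of the form $\Phi^A$ with $A$ good or a one-parameter subgroup of $\GL(2,\R)$, with the following property. Given $\epsilon>0$, any two points $a',a''$ close enough to $a$ satisfy $a''=\Phi^k_{t_k}\cdots\Phi^1_{t_1}a'$ with all $t_j\in(0,\epsilon)$.
\end{lemma}

\begin{proof}
Modulo the $\GL(2,\R)$-orbit, the tangent space at $a$ is $P\otimes P^\perp$. The generator of $\Phi^A$ is $A^+\otimes A^-$, where $A^\pm$ are the components of $A$ in $P$ and $P^\perp$. By Proposition~\ref{oddtori}, the directions of $(A^+,A^-)$ are dense in $S^1\times S^1$. So we can choose finitely many flows whose generators $V_j$ span $T_a\mathcal D$ and satisfy $\sum c_jV_j=0$ with all $c_j>0$.

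The map $t\mapsto\Phi^k_{t_k}\cdots\Phi^1_{t_1}a$ is then a submersion near $0$, and its fibre through $0$ is tangent to $(c_j)$. So this fibre contains arbitrarily small points with all $t_j>0$. Apply the implicit function theorem at such a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Case (b) was proved above. Case (c) follows from Proposition~\ref{circle} and case (a), so it remains to prove (a).

Consider the set of periods of all pairs obtained from $\uo$ by deformations and changes of basis. It is open in $\mathcal D$. By Lemma~\ref{inflate} it is forward invariant under each $\Phi^A$, so by Lemma~\ref{control} it is also closed. Hence it is all of $\mathcal D$.

Choose a good class $A$ and an integral null class $A'$ with $A\cdot A'=1$. We can reach a pair for which $[\omega_2]=A+A'$ and $[\omega_1]$ is an integral class orthogonal to $A$ and $A'$. By Theorem~\ref{cut}, $X$ is aspherical and this pair is fibred.

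It now suffices to show that being fibred is a locally constant property. Fix a pair $\uo^0$, the flows of Lemma~\ref{control} at its period, and a closed form $\beta_A$ in each good class $A$ that occurs. Consider the move
\[
\omega_i\mapsto\omega_i+t\,(\omega_i\cdot A)\beta_A .
\]
For pairs near $\uo^0$ and uniformly small $t\geq0$, this is, after a rotation, of the kind treated in Lemma~\ref{inflate}. So it takes fibred pairs to fibred pairs.

Let $\uo'$ and $\uo''$ be close to $\uo^0$, with $\uo'$ fibred. By Lemma~\ref{control}, a bounded number of small moves and small changes of basis take $\uo'$ to a fibred pair near $\uo^0$ which is cohomologous to $\uo''$. The segment from this pair to $\uo''$ is an isotopy, so $\uo''$ is fibred by Proposition~\ref{isotopy}.

Thus $\uo$ is fibred, and Proposition~\ref{linear} gives the linear isotopy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
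Friedl and Vidussi \cite{FV} show that a compact symplectic 4-manifold with trivial canonical class and a free $S^1$-action is a $\T^2$-bundle over $\T^2$. By \eqref{betti}, either $b_1=3$ or $X=\T^4$. In the second case, perturb the pair so that its classes are rational. Then normalise it by a change of basis of positive determinant, and apply Theorem~\ref{main}.
\end{proof}

\end{document}
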